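\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[scale=0.77]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A Short Proof of the Colored Hadwiger Theorem]{A Short Proof of the Colored Hadwiger Transversal Theorem in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen and Rold\'an-Pensado proved a colored version of Hadwiger's transversal theorem in $\R^d$, and Holmsen later found the optimal number of colors. We give a one-page proof of the optimal result. Each color receives its own cubical grid, the grids define an odd map by a formula, and the Borsuk--Ulam theorem is applied to that map. No triangulation, connectivity estimate or approximation is needed. To be precise, we prove the following. Color a family of compact connected sets in $\R^d$ with $k+2$ colors, where $k<d$, and label its members by points of $\R^k$. If every colorful Radon partition of the labels is a Radon partition of the sets, then one hyperplane meets all the sets of some color.
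\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Hadwiger \cite{Had} characterized the families of disjoint convex sets in the plane that can be pierced by one line. Goodman and Pollack \cite{GP}, Wenger \cite{Wen}, and Pollack and Wenger \cite{PW} extended his criterion to hyperplanes in $\R^d$ and removed the disjointness assumption. Arocha, Bracho and Montejano \cite{ABM} proved a colorful form of the planar theorem and conjectured one in every dimension. Holmsen and Rold\'an-Pensado \cite{HR} obtained such a theorem with quadratically many colors, and Holmsen \cite{Hol} settled the conjecture (see also \cite{CGH}). This note gives a simpler proof of the colorful theorem, with the optimal number of colors.

\subsection{Definitions}
Throughout, $d>k\geq 0$ are integers and $F$ is a family, possibly infinite, of non-empty compact connected sets in $\R^d$. For $G\subset F$, we write $\conv G$ for the convex hull of $\bigcup_{K\in G}K$. A \emph{hyperplane transversal} of $G$ is an affine hyperplane that intersects each $K\in G$. An \emph{$r$-coloring} splits $F$ into disjoint non-empty classes $F_1,\dots,F_r$, and a subfamily is \emph{colorful} if no two of its members lie in the same class.

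\begin{define}[Rainbow consistency]
A map $\varphi\colon F\to\R^k$ is \emph{rainbow consistent} if
\begin{equation}\label{eq:cons}
\conv\varphi(G_1)\cap\conv\varphi(G_2)\neq\emptyset
\quad\Longrightarrow\quad
\conv G_1\cap\conv G_2\neq\emptyset
\end{equation}
for all disjoint $G_1,G_2\subset F$ whose union is colorful.
\end{define}

In \cite{HR} the map is also required to be a bijection onto a set that affinely spans $\R^k$. Our upper bound does not need this, and our example for the lower bound satisfies it whenever $k\geq1$.

\subsection{The colorful version}
Let $r(d,k)$ be the least $r$ such that every $r$-colored family in $\R^d$ with a rainbow consistent map to $\R^k$ has a color class with a hyperplane transversal. The main theorem of \cite{HR} states that
\begin{equation}\label{eq:HR}
r(k+2,k)\leq\binom{k+2}{2}+1,\qquad r(4,2)=4,\qquad r(k+1,k)\leq 2(k+1)^2+3.
\end{equation}
The sharp result is due to Holmsen \cite{Hol}, who states it for finite families of convex sets.

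\begin{theorem}\label{thm:main}
Let $r\geq k+2$. If an $r$-colored family $F$ in $\R^d$ has a rainbow consistent map $\varphi\colon F\to\R^k$, then some color class has a hyperplane transversal. This fails for $r\leq k+1$, so $r(d,k)=k+2$.
\end{theorem}

All three statements in \eqref{eq:HR} follow at once. Like the earlier proofs, ours applies the Borsuk--Ulam theorem to a map built from the vectors $\pm(\varphi(K),1)$. The difficulty is to make that map use only one set of each color at a time. The following methods are known.

\begin{itemize}
\item The proofs in \cite{HR,Hol} replace the sets by polytopes, decompose a sphere by a hyperplane arrangement, and extend the map one skeleton at a time. The extension rests on the topology of geometric joins in \cite{HR}, and on the connectivity of matroid complexes in \cite{Hol}. Sadovek \cite{Sad} extends the latter method to transversals of all dimensions.
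\item Frick and Wellner \cite[Theorem 2.6]{FW} prove a colorful theorem on coverings of spheres, from which the upper bound in Theorem~\ref{thm:main} can also be deduced. Following Su \cite{Su}, they label the barycentric subdivision of a fine symmetric triangulation, and they then pass to a limit. Sober\'on \cite{Sob} generalizes this kind of covering theorem by extension over skeleta.
\end{itemize}

We replace these constructions by the observation that $k+1$ numbers cannot meet each of $k+2$ disjoint sets. Apart from the Borsuk--Ulam theorem, the only result we use is Lebesgue's number lemma. Two ingredients are borrowed. Covering a space by a few families of disjoint small cubes is a device of Kolmogorov \cite{Kol} and Ostrand \cite{Ost} from their work on Hilbert's thirteenth problem. Test maps given by explicit weighted sums appear, without colors, in \cite{McG,MS} and in \cite{FW}.

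\section{Proof of Theorem \ref{thm:main}}

Put $n=k+2$ and let
\[
\Sigma=\{y\in\R^n:\max_j|y_j|=1\}
\]
be the boundary of the cube. Radial projection identifies $\Sigma$ with the sphere $\mathbb S^{n-1}$ and commutes with $y\mapsto-y$. The Borsuk--Ulam theorem \cite[Theorem 2.1.1]{Mat} therefore takes the following form: \emph{every continuous map $f\colon\Sigma\to\R^{n-1}$ with $f(-y)=-f(y)$ has a zero.}

After discarding surplus colors we have $F=F_1\cup\dots\cup F_n$. Suppose that no $F_i$ has a hyperplane transversal. We will find a colorful subfamily that violates \eqref{eq:cons}.

\subsection{Missed sets}\label{sec:missed}
Since $n-1\leq d$, each $y\in\Sigma$ defines an affine function on $\R^d$,
\[
h_y(x)=y_1x_1+\dots+y_{n-1}x_{n-1}+y_n .
\]
Say that $y$ \emph{misses} $K\in F$ if $h_y$ has no zero on $K$. In that case $h_y$ has constant sign on $K$, because $K$ is connected. We fix a point $p_K\in K$ for each $K$, so that this sign is the sign of $h_y(p_K)$.

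The set $U_K$ of points of $\Sigma$ that miss $K$ satisfies $U_K=-U_K$, and it is open because $K$ is compact. The zero set of $h_y$ is a hyperplane or is empty, so our assumption says that $\{U_K:K\in F_i\}$ covers $\Sigma$ for each $i$. By Lebesgue's number lemma there is an integer $N\geq0$ such that, for each $i$, every subset of $\Sigma$ of diameter less than $2^{-N}$ in the maximum norm lies in some $U_K$ with $K\in F_i$.

\subsection{The grids}
For $1\leq i\leq n$, the \emph{walls of color $i$} are the hyperplanes
\[
\{y\in\R^n: 2^{N+i}y_j=m+\tfrac12\},\qquad 1\leq j\leq n,\quad m\in\Z .
\]
They form a grid that is symmetric about the origin and cuts $\R^n$ into open cubes of side $2^{-N-i}$. Let $w_i(y)$ be the distance from $y$ to the nearest wall of color $i$. The function $w_i$ is continuous and even.

\begin{claim}\label{claim:grid}
For every $y\in\Sigma$ there is a color $i$ with $w_i(y)>0$.
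\end{claim}

\begin{proof}
If $2^{N+i}y_j\in\Z+\frac12$, then $2^{N+\ell}y_j\in\Z$ for all $\ell>i$. Thus each coordinate places $y$ on a wall of at most one color. One coordinate equals $\pm1$ and places $y$ on no wall. The other $n-1$ coordinates cannot account for all $n$ colors.
\end{proof}

For each open cube $Q$ of color $i$ that meets $\Sigma$, choose $K\in F_i$ with $Q\cap\Sigma\subset U_K$, making the same choice for $Q$ and $-Q$. This is possible by the choice of $N$ and the symmetry of $U_K$. For $y\in Q\cap\Sigma$, denote the chosen set by $K_i(y)$. Then $K_i(y)$ is defined exactly when $w_i(y)>0$, it is missed by $y$, and $K_i(-y)=K_i(y)$.

\subsection{The colorful Radon partition}\label{sec:radon}
Define $f\colon\Sigma\to\R^{k+1}=\R^{n-1}$ by
\begin{equation}\label{eq:map}
f(y)=\sum_{i\,:\,w_i(y)>0} w_i(y)\;h_y\bigl(p_{K_i(y)}\bigr)\;\bigl(\varphi(K_i(y)),\,1\bigr).
\end{equation}
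The $i$th term, taken to be zero on the walls of color $i$, is continuous. Indeed, $K_i$ is constant on each of the finitely many cubes of color $i$ that meet $\Sigma$, and $w_i$ tends to zero at the walls while the other factors stay bounded. Since $w_i$ and $K_i$ are even and $h_{-y}=-h_y$, the map $f$ is odd. So $f(y)=0$ for some $y\in\Sigma$.

Let $G$ consist of the sets $K_i(y)$ with $w_i(y)>0$. It is colorful, and it is non-empty by Claim~\ref{claim:grid}. The equation $f(y)=0$ reads
\[
\sum_{K\in G}\lambda_K\,\varphi(K)=0,\qquad \sum_{K\in G}\lambda_K=0,
\]
where each $\lambda_K$ is non-zero and has the sign of $h_y$ on $K$. Put $G_1=\{K\in G:\lambda_K>0\}$ and $G_2=G\setminus G_1$. Then $s=\sum_{K\in G_1}\lambda_K=\sum_{K\in G_2}|\lambda_K|$ is positive, and
\[
\sum_{K\in G_1}\frac{\lambda_K}{s}\,\varphi(K)=\sum_{K\in G_2}\frac{|\lambda_K|}{s}\,\varphi(K)
\]
is a common point of $\conv\varphi(G_1)$ and $\conv\varphi(G_2)$. But $h_y$ is positive on $\conv G_1$ and negative on $\conv G_2$. This contradicts \eqref{eq:cons} and proves the first assertion.

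\subsection{Fewer colors}
The lower bound is the observation made in \cite{HR}. Let $1\leq r\leq k+1$. Take $r(d+1)$ points in general position in $\R^d$, viewed as one-point sets, and give each color to $d+1$ of them. No color class lies in a hyperplane. Choose $\varphi$ so that any $k+1$ members have affinely independent images. A colorful subfamily has at most $k+1$ members, so the left side of \eqref{eq:cons} never holds, and $\varphi$ is rainbow consistent. \qed

\section{Final remarks}

\subsection{The case \texorpdfstring{$d=3$}{d=3}}
The value of $r(3,2)$ was left open in \cite{HR} and is $4$ by \cite{Hol}. In our proof this case is no different from the others: it uses four grids on the boundary of the four-dimensional cube.

\subsection{Matroids}
Holmsen's theorem allows a matroid in place of the coloring. This is not needed for Theorem~\ref{thm:main}, but it too can be proved with an explicit map. The grids are replaced by generic weights and the circuit rule of the greedy algorithm.

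\begin{theorem}[Holmsen \cite{Hol}]
Let $F$ be finite and carry a matroid with rank function $\rk$. Suppose that $\varphi\colon F\to\R^k$ satisfies \eqref{eq:cons} for all disjoint $G_1,G_2$ with independent union. Then some $G\subset F$ with $\rk(F\setminus G)\leq k+1$ has a hyperplane transversal.
\end{theorem}

\begin{proof}
Suppose not, and keep the notation $n$, $\Sigma$, $h_y$, $p_K$. For each $y\in\Sigma$, the family $E(y)$ of sets missed by $y$ then has rank at least $n$. Put $\delta_K(y)=\min_{x\in K}|h_y(x)|$ and give $K$ the weight $a_K(y)=e^{t_K}\delta_K(y)$, which is positive exactly when $K\in E(y)$.

We first choose $t\in\R^F$ so that, for every $y$, the members of $E(y)$ have more than $|E(y)|-n$ distinct weights. If this fails at $y$, then joining members of equal weight gives a forest on $F$ with $n$ edges $KL$, each satisfying
\[
t_K-t_L=\log\delta_L(y)-\log\delta_K(y).
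\]
For a fixed forest, the right sides form a locally Lipschitz map from an open subset of $\Sigma$ to $\R^n$. Its image has measure zero because $\dim\Sigma=n-1$. The left sides form a surjective linear map $\R^F\to\R^n$. There are finitely many forests, so almost every $t$ works.

Now define the continuous even functions
\[
w_K(y)=a_K(y)-\max_{C\ni K}\,\min_{L\in C}a_L(y),
\]
where $C$ ranges over the circuits containing $K$ and an empty maximum is $0$. We have $0\leq w_K\leq a_K$, so $I(y)=\{K:w_K(y)>0\}$ is contained in $E(y)$. A lightest member of a circuit is never in $I(y)$, so $I(y)$ is independent.

Suppose that $I(y)$ is empty. Then each $K\in E(y)$ is a lightest member of some circuit, and hence is spanned by the other members of weight at least $a_K(y)$. Form $R\subset E(y)$ by picking one member of each positive weight that occurs. By induction from the largest weight downwards, $E(y)\setminus R$ spans $E(y)$. Thus $\rk E(y)\leq|E(y)|-|R|<n$, a contradiction. So $I(y)\neq\emptyset$ for every $y$.

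The continuous odd map $y\mapsto\sum_{K\in F}w_K(y)\,h_y(p_K)\,(\varphi(K),1)$ has a zero $y$. The last paragraph of Section~\ref{sec:radon}, applied to the independent family $I(y)$, now contradicts \eqref{eq:cons}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} J.~L. Arocha, J.~Bracho and L.~Montejano, \emph{A colorful theorem on transversal lines to plane convex sets}, Combinatorica \textbf{28} (2008), 379--384.

\bibitem{CGH} O.~Cheong, X.~Goaoc and A.~F. Holmsen, \emph{Some new results on geometric transversals}, Discrete Comput. Geom. \textbf{72} (2024), 674--703.

\bibitem{FW} F.~Frick and Z.~Wellner, \emph{Covering and labeling generalizations of the Borsuk--Ulam theorem}, arXiv:2509.07247 (2025).

\bibitem{GP} J.~E. Goodman and R.~Pollack, \emph{Hadwiger's transversal theorem in higher dimensions}, J. Amer. Math. Soc. \textbf{1} (1988), 301--309.

\bibitem{Had} H.~Hadwiger, \emph{\"Uber Eibereiche mit gemeinsamer Treffgeraden}, Portugal. Math. \textbf{16} (1957), 23--29.

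\bibitem{Hol} A.~F. Holmsen, \emph{A colorful Goodman--Pollack--Wenger theorem}, arXiv:2205.04077 (2022).

\bibitem{HR} A.~F. Holmsen and E.~Rold\'an-Pensado, \emph{The colored Hadwiger transversal theorem in $\R^d$}, Combinatorica \textbf{36} (2016), 417--429; arXiv:1310.4226.

\bibitem{Kol} A.~N. Kolmogorov, \emph{On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition}, Dokl. Akad. Nauk SSSR \textbf{114} (1957), 953--956.

\bibitem{Mat} J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, Berlin, 2003.

\bibitem{McG} D.~McGinnis, \emph{A complex analogue of the Goodman--Pollack--Wenger theorem}, arXiv:2303.16467 (2023).

\bibitem{MS} D.~McGinnis and N.~Sadovek, \emph{A necessary and sufficient condition for $k$-transversals}, arXiv:2411.07241 (2024).

\bibitem{Ost} P.~A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

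\bibitem{PW} R.~Pollack and R.~Wenger, \emph{Necessary and sufficient conditions for hyperplane transversals}, Combinatorica \textbf{10} (1990), 307--311.

\bibitem{Sad} N.~Sadovek, \emph{On colorful generalizations of the Goodman--Pollack transversal problem}, arXiv:2604.19644 (2026).

\bibitem{Sob} P.~Sober\'on, \emph{Selection-structure generalizations of the Borsuk--Ulam theorem}, arXiv:2607.21410 (2026).

\bibitem{Su} F.~E. Su, \emph{Rental harmony: Sperner's lemma in fair division}, Amer. Math. Monthly \textbf{106} (1999), 930--942.

\bibitem{Wen} R.~Wenger, \emph{A generalization of Hadwiger's transversal theorem to intersecting sets}, Discrete Comput. Geom. \textbf{5} (1990), 383--388.

\end{thebibliography}

\end{document}
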